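\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Prj}{\mathrm{Pr}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\bv}{\bigvee}
\newcommand{\piu}{\pi_{\mathrm u}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
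\numberwithin{equation}{section}

\title{Proximities and interior spaces for noncommutative topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A von Neumann algebra $M$ is a non-discrete category enriched in a quantaloid $\CQ$ of operator spaces, and its copresheaves of finite type are the projections in the matrix algebras over $M$. We extend two basic representation theorems of general topology to this setting. First, the unital C*-subalgebras of $M$ correspond bijectively to the relations on projections that satisfy matrix forms of Efremovi\v{c}'s proximity axioms. This generalizes Smirnov's theorem, and it holds for every unital C*-algebra $M$. Second, we determine which $\CQ$-interior spaces are the spectra of C*-algebras in the sense of Akemann, Giles and Kummer, taken with their matrix levels: they are exactly the atomic, separated, locally compact regular quantum spaces. The axioms concern open projections and their covers, and assume neither continuous operators nor any property of states. Both results rest on a substitute for Urysohn's lemma, which says that closed equivalence relations on the representations of a C*-algebra are effective.
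\end{abstract}

\section{Introduction}

\emph{Monoidal topology} \cite{HST} grew out of Barr's description of topological spaces by ultrafilter convergence \cite{Barr}. One of its recurring devices is to move the structure of a space $X$ to the free algebra $\beta X$. A topology is then recorded by a closed preorder on $\beta X$ (see \cite[Section III.5]{HST}), just as a proximity is recorded by a closed equivalence relation. Lai, Shen and Tholen \cite{LST} asked whether a satisfactory theory results when one starts from categories enriched in a quantaloid $\CQ$ instead of sets. Among the structures they found are the \emph{$\CQ$-interior spaces}, the lax algebras of the double presheaf 2-monad. We test this non-discrete theory on the problem for which quantales were introduced \cite{Mulvey}: to describe the spectrum of a noncommutative C*-algebra as a space.

A candidate for that spectrum has been available for more than fifty years. Akemann \cite{Ak69,Ak71} and Giles and Kummer \cite{GK} attached to a C*-algebra $A$ the atomic part of $A^{**}$, together with a lattice of \emph{open} projections, and they recovered the self-adjoint elements of $A$ as continuous operators; see also \cite{APT}. Quantales of ideals and of subspaces provide related invariants \cite{BRV}, one of which is complete \cite{KR}. All these results begin with an algebra. The other half of Gelfand's theorem says \emph{which spaces occur}, and we know of no published counterpart of it in terms of open projections. The existing characterizations use the convex structure of the state space \cite{AHS}, or uniform and Poisson structures on the pure states \cite{Landsman}. The difficulty is to produce continuous operators from a lattice of projections. Since the join of two closed projections need not be closed, even the usual passage from compactness and regularity to normality is unavailable.

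This paper supplies that half, together with the corresponding theory of compactifications. The enrichment dictates that a structure on a von Neumann algebra $M$ be given by projections in all matrix algebras over $M$, subject to the action of scalar matrices. On this basis we prove that
\begin{enumerate}[label=$\bullet$]
\item every closed equivalence relation on the representations of a unital C*-algebra consists of the intertwiners of a unique unital C*-subalgebra (Section \ref{Effective});
\item the unital C*-subalgebras of any unital C*-algebra correspond bijectively to its \emph{quantum proximities}, in extension of Smirnov's theorem \cite{Smirnov} (Section \ref{Proximities});
\item the bounded continuous operators of every \emph{quantum topology} form a C*-algebra (Section \ref{Topologies});
\item the spectra of C*-algebras, with or without unit, are exactly the atomic, separated, locally compact regular quantum spaces (Section \ref{Spectra}).
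\end{enumerate}
In particular, a unital C*-algebra of operators on a Hilbert space $H$ is the same thing as a proximity on the closed subspaces of the powers $H^n$. For $M=\ell^\infty(S)$ the second and fourth results return precisely the proximities and the locally compact Hausdorff topologies on the set $S$. The matrix levels cannot be omitted (Example \ref{examples}). Our separation axiom is regularity, as in the theory of locales; we have not decided whether separation of points would suffice (Remark \ref{Hausdorff}).

The method is that of convergence, with arbitrary representations of $M$ in the role of ultrafilters. It draws on two earlier ideas. Weaver \cite{Weaver} described bimodules over the commutant of $M$ by pairs of projections in $M\,\overline{\otimes}\,B(\ell^2)$. Proposition \ref{bipolar} is an analogue of his theorem for non-normal representations and finite matrices. The recovery of a C*-algebra from its representations, taken with a topology, goes back to Takesaki \cite{Takesaki} and Bichteler \cite{Bichteler}. In Theorem \ref{effective} the algebra is not given beforehand and has to be constructed. The facts that we use about open projections are collected in Section \ref{Prelim}, and no proof depends on \cite{LST}.

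\section{Von Neumann algebras as quantaloid-enriched categories} \label{Prelim}

Let $M\subseteq B(H)$ be a von Neumann algebra. Take as objects of a quantaloid $\CQ$ the Hilbert spaces $H$ and $\bbC^n$ ($n\geq1$), and as morphisms $K\to L$ the ultraweakly closed subspaces of $B(K,L)$. The composite of two subspaces is the closed span of the products of their elements. The commutant $M'$ is then the hom of a $\CQ$-category $X$ with one object, of type $H$, and the $\CQ$-distributors from $X$ to $X$ are the quantum relations of \cite{Weaver}.

A copresheaf on $X$ of type $\bbC^n$ is a closed $M'$-invariant subspace of $B(\bbC^n,H)=H^n$; that is, a projection in $\Mat_n(M)$. We identify projections with their ranges, write $[x]$ for the range projection of an operator $x$, and put
$$\al\cdot p:=[\al p]\in\Mat_m(M)$$
for a projection $p\in\Mat_n(M)$ and a scalar $m\times n$ matrix $\al$. A $\CQ$-interior operation on $X$ in the sense of \cite[Section 6]{LST} is determined by its fixed copresheaves, which may be any family closed under joins and under precomposition with morphisms of $\CQ$. At the finite types this amounts to a family of projections closed under joins and under the operations $\al\cdot(-)$.

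Much of what follows needs only a unital C*-algebra $M$. Unital subalgebras are understood to contain the unit of $M$. We denote by $\Prj_n(M)$ the set of projections in $\Mat_n(M)$, say that these have \emph{size} $n$, and put $p^\perp=1-p$. If $\al$ is invertible, then $\al p\al^*$ has its non-zero spectrum bounded away from $0$. So $\al\cdot p$ is still defined, by continuous functional calculus, and lies over every unital C*-subalgebra over which $p$ lies. We put $\al^\vee=(\al^*)^{-1}$. The \emph{graph} of $a\in\Mat_n(M)$ is
$$\gamma(a)=\begin{pmatrix}1\\ a\end{pmatrix}(1+a^*a)^{-1}\begin{pmatrix}1&a^*\end{pmatrix}\in\Prj_{2n}(M).$$

A \emph{representation} $\pi$ of $M$ is a unital $*$-representation on a Hilbert space $H_\pi$; it is never required to be normal. It acts entrywise on matrices, and a bounded operator $T:H_\pi\to H_\si$ acts coordinatewise on tuples. For a unital C*-subalgebra $A\subseteq M$ we put
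$$\Hom_A(\pi,\si)=\{T:H_\pi\to H_\si\mid T\pi(a)=\si(a)T\ \text{for all}\ a\in A\}.$$
The universal representation $\piu$ identifies $M^{**}$ with $\piu(M)''$, and $A^{**}$ with $A^{\perp\perp}=\piu(A)''$.

\begin{lem} \label{rules}
Let $A\subseteq M$ be a unital C*-subalgebra, $p\in\Prj_n(M)$, $a\in\Mat_n(M)$, $\al\in GL_n(\bbC)$ and $T:H_\pi\to H_\si$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item \label{rules:scalar} $\pi(\al\cdot p)$ has range $\al\pi(p)H_\pi^n$,\quad $(\al\cdot p)^\perp=\al^\vee\cdot p^\perp$,\quad $\ip{T\al\xi}{\al^\vee\zeta}=\ip{T\xi}{\zeta}$.
\item \label{rules:graph} $a\in\Mat_n(A)\iff\gamma(a)\in\Mat_{2n}(A)$.
\item \label{rules:intertwine} $T$ maps $\pi(\gamma(a))$ into $\si(\gamma(a))$ if, and only if, $T\pi(a)=\si(a)T$. The same holds with $\gamma(a)^\perp$ in place of $\gamma(a)$ and $a^*$ in place of $a$ in the equation.
\item \label{rules:recover} If $b\in M$ satisfies $T\pi(b)=\si(b)T$ for all $\pi,\si$ and all $T\in\Hom_A(\pi,\si)$, then $b\in A$.
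\end{enumerate}
\end{lem}

\begin{proof}
(1) is immediate, and (2) follows from $a=\gamma(a)_{21}\gamma(a)_{11}^{-1}$. For (3), note that $\pi(\gamma(a))$ consists of the vectors $(\xi,\pi(a)\xi)$, and its complement of the vectors $(-\pi(a^*)\eta,\eta)$. In (4) one has $b\in M\cap\piu(A)''=M\cap A^{\perp\perp}=A$.
\end{proof}

For an arbitrary C*-algebra $A$, let $S(A)$ be the weak*-compact set of positive functionals of norm at most $1$. Let $A^{\rm m}\subseteq A^{**}$ be the set of suprema of bounded increasing nets of self-adjoint elements of $A$. It contains $1$, and its members are lower semicontinuous functions on $S(A)$. The following facts are due to Effros, Akemann, Pedersen and Kadison.

\begin{lem} \label{facts} {\rm\cite[3.10.7, 3.11.9, 3.12.9, 3.13.6, 4.3.13, 4.3.15]{Pedersen}}
\begin{enumerate}[label={\rm(\arabic*)}]
\item \label{facts:open} For a projection $e\in A^{**}$ the following are equivalent: $e$ is the supremum of an increasing net of positive elements of $A$; $e$ is a join of range projections of elements of $A$; the set $\{\phi\in S(A)\mid\phi(e)=0\}$ is weak*-closed. Such $e$ is called \emph{open}.
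\item \label{facts:atomic} The normal extension of the direct sum of all irreducible representations of $A$ is isometric on the real linear span of $A^{\rm m}$.
\item \label{facts:clopen} If $e$ and $e^\perp$ are open, then $eA\subseteq A$ and $Ae\subseteq A$.
\item \label{facts:pure} The kernel of a pure state $\phi$ is $L+L^*$, where $L=\{x\in A\mid\phi(x^*x)=0\}$.
\end{enumerate}
\end{lem}

\section{Pairs of projections versus closed relations} \label{Pairs}

In Sections \ref{Pairs}--\ref{Proximities}, $M$ is any unital C*-algebra. A \emph{pair} is an ordered pair $(p,q)$ of projections over $M$ of the same size. It \emph{annihilates} $T:H_\pi\to H_\si$ if $\si(q)T\pi(p)=0$. Every set $\Delta$ of pairs defines a \emph{closed relation} $R_\Delta$, namely the family
$$R_\Delta(\pi,\si)=\{T:H_\pi\to H_\si\mid\text{every pair in $\Delta$ annihilates $T$}\}.$$
These are weakly closed linear spaces, stable under composition on either side with intertwiners of representations of $M$.

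For $p\in\Prj_n(M)$ and $p'\in\Prj_m(M)$ with $m\geq n$ we write
$$p\leq_\ep p'\iff\|(1-p')(p\oplus0)\|\leq\ep\iff\|pcp\|\leq\ep^2,$$
where $c$ is the upper left $n\times n$ block, or \emph{$n$-corner}, of $1-p'$. The \emph{closure} $\overline\Delta$ of $\Delta$ consists of the pairs $(p,q)$ such that, for every $\ep>0$, there is $(p',q')\in\Delta$ with $p\leq_\ep p'$ and $q\leq_\ep q'$. In this situation every $T\in R_\Delta(\pi,\si)$ satisfies $\|\si(q)T\pi(p)\|\leq2\ep\|T\|$. Since also $\Delta\subseteq\overline\Delta$, we have
\begin{equation} \label{closure}
R_{\overline\Delta}=R_\Delta.
\end{equation}

\begin{defn}
A set $\Delta$ of pairs is \emph{linear} if
\begin{enumerate}[label=(\alph*)]
\item \label{a} it contains the pairs $(1,0)$ and $(0,1)$ of size $1$;
\item \label{b} with $(p,q)$ and $(p',q')$ it contains $(p\oplus p',q\oplus q')$;
\item \label{c} with $(p,q)$ it contains $(\al\cdot p,\al^\vee\cdot q)$, for every invertible scalar matrix $\al$ of that size.
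\end{enumerate}
\end{defn}

By Lemma \ref{rules}\ref{rules:scalar} and \eqref{closure}, the pairs annihilating a given class of operators form a linear set that equals its closure. There are no further laws:

\begin{prop} \label{bipolar}
If $\Delta$ is linear, then $\overline\Delta$ is the set of all pairs annihilating $R_\Delta$.
\end{prop}

\begin{proof}
One inclusion is \eqref{closure}. Let $(p,q)$ be a pair of size $n$ that annihilates $R_\Delta$, and let $\ep>0$.

{\bf Step 1.} Given representations $\pi,\si$ and vectors $\xi\in\pi(p)$, $\zeta\in\si(q)$, we find $(p',q')\in\Delta$, of size at least $n$, with
\begin{equation} \label{dist}
\|(1-\pi(p'))(\xi,0)\|^2+\|(1-\si(q'))(\zeta,0)\|^2<\ep^2.
\end{equation}
For tuples $x\in H_\pi^k$, $y\in H_\si^k$ let $\omega_{x,y}$ be the functional $T\mapsto\ip{Tx}{y}$, an element of the predual of $B(H_\pi,H_\si)$. By \ref{b}, the functionals $\omega_{\eta,\theta}$ with $\eta\in\pi(p_0)$, $\theta\in\si(q_0)$ and $(p_0,q_0)\in\Delta$ form a linear space. Its annihilator is $R_\Delta(\pi,\si)$, on which $\omega_{\xi,\zeta}$ vanishes. By the Hahn--Banach theorem there are such $p_0,q_0,\eta,\theta$ with $\|\omega_{\xi,\zeta}-\omega_{\eta,\theta}\|<\ep^2/4$. This difference has finite rank, so its singular value decomposition writes it as $\omega_{\kappa,\lambda}$, for finite tuples with $\|\kappa\|,\|\lambda\|<\ep/2$.

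The tuples $x=(\xi,\eta,\kappa)$ and $y=(\zeta,-\theta,-\lambda)$, of length $N$ say, satisfy $\omega_{x,y}=0$. Evaluation at operators of rank one shows that the subspaces
$$\{(\ip{x_i}{h})_i\mid h\in H_\pi\}\quad\text{and}\quad\{(\ip{y_i}{g})_i\mid g\in H_\si\}$$
of $\bbC^N$ are orthogonal. The scalar projection $w$ onto the first one therefore satisfies $wx=x$ and $wy=0$. By \ref{a}--\ref{c} we have $(w,w^\perp)\in\Delta$. For $t>0$ consider the invertible scalar matrices given blockwise by
\begin{align*}
\al(s_1,s_2,s_3,s_4)&=(s_1,\ t^{-1}(s_2-s_4),\ s_3,\ ts_4),\\
\al^\vee(s_1,s_2,s_3,s_4)&=(s_1,\ ts_2,\ s_3,\ t^{-1}(s_2+s_4)).
\end{align*}
Then $p'=\al\cdot(w\oplus p_0)$ and $q'=\al^\vee\cdot(w^\perp\oplus q_0)$ form a pair in $\Delta$, and
$$\al(x,\eta)=(\xi,0,\kappa,t\eta)\in\pi(p'),\qquad\al^\vee(y,\theta)=(\zeta,-t\theta,-\lambda,0)\in\si(q').$$
So the left side of \eqref{dist} is at most $\ep^2/2+t^2(\|\eta\|^2+\|\theta\|^2)$, and it suffices to take $t$ small.

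{\bf Step 2.} We make the estimate uniform in the vectors. Let $K\subseteq\Mat_n(M)\oplus\Mat_n(M)$ consist of the positive elements $pcp\oplus qdq$, where $c$ and $d$ are the $n$-corners of $1-p'$ and $1-q'$ for some $(p',q')\in\Delta$ of size at least $n$. This set is convex. Indeed, given two such pairs and $0\leq t\leq1$, form their direct sum and apply \ref{c} with a scalar unitary that carries $(\sqrt t\,s,0,\sqrt{1-t}\,s,0)$ to $(s,0,0,0)$ for all $s\in\bbC^n$.

Suppose that no element of $K$ has norm less than $\ep^2$. Then $K$ misses the open convex set of self-adjoint elements with spectrum in $(-\infty,\ep^2)$. A separating functional is bounded above on the latter set and is therefore positive. After normalizing it to a state, we obtain positive functionals $\phi,\psi$ on $\Mat_n(M)$ with
$$\phi(pcp)+\psi(qdq)\geq\ep^2\quad\text{for all}\ pcp\oplus qdq\in K.$$
They are the vector functionals of some $\xi_0\in H_\pi^n$ and $\zeta_0\in H_\si^n$. For $\xi=\pi(p)\xi_0$ and $\zeta=\si(q)\zeta_0$, this inequality contradicts \eqref{dist}. Hence some $(p',q')\in\Delta$ has $p\leq_\ep p'$ and $q\leq_\ep q'$.
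\end{proof}

\section{Effectiveness of closed equivalence relations} \label{Effective}

A closed relation $R$ is an \emph{equivalence relation} if it contains the identity operators and is closed under adjoints and composites. For $M=\ell^\infty(S)$, whose irreducible representations are the ultrafilters on $S$, one should think of a closed equivalence relation on $\beta S$. Its quotient has enough continuous functions by Urysohn's lemma. The following theorem takes the place of that lemma.

\begin{thm} \label{effective}
For every closed equivalence relation $R$ on the representations of $M$ there is a unique unital C*-subalgebra $A\subseteq M$ with $R=\Hom_A$.
\end{thm}

\begin{proof}
Uniqueness is Lemma \ref{rules}\ref{rules:recover}. The space $R(\piu,\piu)$ is a von Neumann algebra containing $\piu(M)'$, so it is the commutant $N'$ of a von Neumann subalgebra $N\subseteq M^{**}$. Put
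$$A=M\cap N\quad\text{and}\quad N_\perp=\{\omega\in M^*\mid\omega|_N=0\}.$$
For each positive functional $\phi$ on $M$ choose a vector $\xi_\phi\in H_{\piu}$ that represents it.

{\bf Step 1.} Positive functionals $\phi,\psi$ agree on $N$ if, and only if, there is a contraction $T\in N'$ with
\begin{equation} \label{transport}
T\xi_\phi=\xi_\psi\quad\text{and}\quad T^*\xi_\psi=\xi_\phi.
\end{equation}
Indeed, if they agree, then $x\xi_\phi\mapsto x\xi_\psi$ ($x\in N$) defines a partial isometry of this kind. Conversely, \eqref{transport} gives $\psi(x)=\ip{xT\xi_\phi}{\xi_\psi}=\ip{x\xi_\phi}{T^*\xi_\psi}=\phi(x)$ for $x\in N$.

{\bf Step 2.} $N_\perp$ is weak*-closed in $M^*$. By the Krein--\v{S}mulian theorem, and since $N_\perp$ is self-adjoint, it suffices to consider a bounded net $(\omega_i)$ of hermitian elements of $N_\perp$ with weak* limit $\omega$. Let $\omega_i=\phi_i-\psi_i$ be the Jordan decompositions. They are uniformly bounded, and Step 1 provides contractions $T_i\in N'$ satisfying \eqref{transport} for $\phi_i,\psi_i$. Fix an ultrafilter on the index set that contains all tails, and let $\phi,\psi$ be the weak* limits of $(\phi_i),(\psi_i)$ along it. Then $\omega=\phi-\psi$.

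Let $\pi$ be the representation of $M$ on the corresponding Hilbert space ultrapower of $H_{\piu}$. The families $(T_i)$, $(\xi_{\phi_i})$, $(\xi_{\psi_i})$ define a contraction $V$ and vectors $\xi,\zeta$ there, with $V\xi=\zeta$ and $V^*\zeta=\xi$. A pair that annihilates every $T_i$ annihilates $V$, so $V\in R(\pi,\pi)$. The vectors $\xi,\zeta$ represent $\phi,\psi$. By the uniqueness of cyclic representations there are partial isometries $J_1,J_2\in\Hom_M(\piu,\pi)$ with
$$J_1\xi_\phi=\xi,\quad J_1^*\xi=\xi_\phi,\quad J_2\xi_\psi=\zeta,\quad J_2^*\zeta=\xi_\psi.$$
Now $J_2^*VJ_1\in R(\piu,\piu)=N'$ satisfies \eqref{transport}, and hence $\omega\in N_\perp$.

{\bf Step 3.} As $N$ is weak*-closed in $M^{**}$, we have $N=(N_\perp)^\perp$. So $A$ is the set of elements of $M$ annihilated by $N_\perp$, and Step 2 gives $N_\perp=A^\perp$. Consequently
$$N=A^{\perp\perp}=\piu(A)''\quad\text{and}\quad R(\piu,\piu)=N'=\Hom_A(\piu,\piu).$$
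Finally, decompose arbitrary $\pi,\si$ into cyclic summands, each of which embeds in $\piu$. An operator belongs to $R$, or to $\Hom_A$, precisely when all its blocks do. Thus $R(\pi,\si)=\Hom_A(\pi,\si)$.
\end{proof}

\section{The C*-algebra of a quantum proximity} \label{Proximities}

A proximity on a set may be given by its pairs of \emph{far} subsets. Efremovi\v{c}'s axiom asks that, for far subsets $P$ and $Q$, the set can be divided into one part far from $P$ and one part far from $Q$; see \cite{NW}.

\begin{defn}
A \emph{quantum proximity} on $M$ is a linear set $\Delta$ of pairs, called \emph{far}, such that
\begin{enumerate}[label=(\alph*),start=4]
\item \label{d} if $(p,q)$ is far, then $pq=0$ and $(q,p)$ is far;
\item \label{e} $\overline\Delta=\Delta$;
\item \label{f} $\Delta$ lies in the closure of the set of pairs $(p,q)$ for which there is a projection $r$ with $(p,r)$ and $(r^\perp,q)$ both far.
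\end{enumerate}
\end{defn}

For a unital C*-subalgebra $A\subseteq M$, let $\Delta_A$ consist of the pairs $(p,q)$, of any size $n$, such that for every $\ep>0$ there is $a\in\Mat_n(A)$ with
$$0\leq a\leq1,\qquad\|p(1-a)p\|\leq\ep,\qquad\|qaq\|\leq\ep.$$

\begin{thm} \label{Smirnov}
The assignment $A\mapsto\Delta_A$ is a bijection from the unital C*-subalgebras of $M$ to the quantum proximities on $M$. Its inverse is
$$\Delta\mapsto\{a\in M\mid(\gamma(a),\gamma(a)^\perp)\in\Delta\}.$$
For unital C*-subalgebras $A\subseteq M$ and $B\subseteq N$, a unital $*$-homomorphism $M\to N$ maps $\Delta_A$ into $\Delta_B$ if, and only if, it maps $A$ into $B$.
\end{thm}

\begin{proof}
{\bf Step 1.} $\Delta_A$ is the set of all pairs annihilating $\Hom_A$. Let $\Gamma$ consist of the pairs $(r,r^\perp)$ with $r$ a projection over $A$. By Lemma \ref{rules}, $\Gamma$ is linear and $R_\Gamma=\Hom_A$. The $n$-corners of projections over $A$ are exactly the positive contractions $a\in\Mat_n(A)$, as the projection
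$$\begin{pmatrix}a&(a-a^2)^{1/2}\\(a-a^2)^{1/2}&1-a\end{pmatrix}$$
shows. Thus $\Delta_A=\overline\Gamma$, and Proposition \ref{bipolar} applies.

{\bf Step 2.} By Step 1, $\Delta_A$ is linear and satisfies \ref{e}. It satisfies \ref{d} because $\Hom_A$ contains the identities and is closed under adjoints. It satisfies \ref{f} because every $(p,q)\in\Gamma$ has the property stated there, with $r=q$. By Step 1 and Lemma \ref{rules}\ref{rules:intertwine}\ref{rules:recover}, we have $(\gamma(a),\gamma(a)^\perp)\in\Delta_A$ precisely when $a\in A$. This proves injectivity and the formula for the inverse. It also proves ``only if'' in the last assertion, since unital $*$-homomorphisms preserve graphs; ``if'' is clear from the definition of $\Delta_A$.

{\bf Step 3.} Let $\Delta$ be a quantum proximity. By \ref{d}, $R_\Delta$ contains the identities and is closed under adjoints. Let $T\in R_\Delta(\pi,\rho)$ and $T'\in R_\Delta(\rho,\si)$. Whenever $(p,r)$ and $(r^\perp,q)$ are far,
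$$\si(q)T'T\pi(p)=\si(q)T'\big(\rho(r)T\pi(p)\big)+\big(\si(q)T'\rho(r^\perp)\big)T\pi(p)=0.$$
So $T'T\in R_\Delta(\pi,\si)$, by \ref{f} and \eqref{closure}. Theorem \ref{effective} now gives $A$ with $R_\Delta=\Hom_A$, and
\begin{align*}
\Delta&=\overline\Delta&&(\Delta\ \text{satisfies \ref{e}})\\
&=\{\text{pairs annihilating}\ \Hom_A\}&&(\text{Proposition \ref{bipolar}})\\
&=\Delta_A.&&(\text{Step 1})\qedhere
\end{align*}
\end{proof}

\section{Quantum topologies and their continuous operators} \label{Topologies}

From now on $M\subseteq B(H)$ is a von Neumann algebra. We add to the axioms of a $\CQ$-interior space that $1$ be open, and one closure condition.

\begin{defn}
A \emph{quantum topology} $\CO$ on $M$ consists of sets $\CO_n\subseteq\Prj_n(M)$ ($n\geq1$) of \emph{open} projections, such that
\begin{enumerate}[label=(\alph*),start=7]
\item \label{g} $1\in\CO_1$, arbitrary joins of open projections are open, and $\al\cdot u$ is open for every $u\in\CO_n$ and every scalar $m\times n$ matrix $\al$;
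\item \label{h} a projection of size $n$ that is a norm limit of $n$-corners of open projections is open.
\end{enumerate}
We call $(M,\CO)$ a \emph{quantum space}. It is \emph{separated} if the entries of the open projections generate $M$ as a von Neumann algebra, and \emph{atomic} if $M$ is a product of type I factors. A projection is \emph{closed} if its complement is open. An operator $a\in M$ is \emph{continuous} if $\gamma(a)$ is both open and closed, and $C(\CO)$ is the set of continuous operators.
\end{defn}

By \ref{g}, direct sums of open projections are open. With Lemma \ref{rules}\ref{rules:scalar} it follows that the pairs $(p,p^\perp)$ with $p$ closed form a linear set. We denote its closed relation by $R_\CO$; it consists of the operators that map $\pi(p)$ into $\si(p)$ for every closed $p$. This is the counterpart of the preorder that a topology induces on ultrafilters.

For a C*-subalgebra $A\subseteq M$, not necessarily unital, let $\CO(A)$ consist in size $n$ of all joins of projections $[a]$ with $a\in\Mat_n(A)$.

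\begin{prop} \label{convergence}
Let $\CO$ be a quantum topology.
\begin{enumerate}[label={\rm(\arabic*)}]
\item \label{conv:closed} A projection $p$ is closed if, and only if, every $T\in R_\CO(\pi,\si)$ maps $\pi(p)$ into $\si(p)$, for all $\pi,\si$.
\item The meet of two commuting open projections is open.
\item \label{conv:algebra} $C(\CO)$ is the largest unital C*-subalgebra $B\subseteq M$ with $R_\CO\subseteq\Hom_B$, and $\CO(C(\CO))\subseteq\CO$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Necessity is the definition of $R_\CO$. Let $p$, of size $n$, satisfy the condition. For $\ep>0$, Proposition \ref{bipolar} gives an open $u$ with $p\leq_\ep u^\perp$ and $p^\perp\leq_\ep u$. The $n$-corner $d$ of $u$ then satisfies
$$\|d-p^\perp\|\leq\|dp\|+\|(1-d)p^\perp\|\leq2\ep,$$
so $p^\perp$ is open by \ref{h}.

(2) Representations preserve the join $p+q-pq$ of commuting projections. If $p,q$ are closed, this join is therefore closed by (1).

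(3) By (1) and Lemma \ref{rules}\ref{rules:intertwine}, $a$ is continuous precisely when all operators in $R_\CO$ intertwine both $a$ and $a^*$. This is the first assertion. By (1) again, every projection over $C(\CO)$ is open. For $b\in\Mat_n(C(\CO))$ it follows that $[b]=\begin{pmatrix}0&1\end{pmatrix}\cdot\gamma(b)$ is open.
\end{proof}

Thus \ref{h} implies the intersection axiom of \cite{GK}. In particular, if $M=\ell^\infty(S)$, then $\CO_1$ is a topology on $S$.

\section{Locally compact quantum spaces versus C*-algebras} \label{Spectra}

\begin{defn}
In a quantum space, a projection $p$ is \emph{compact} if, whenever $p\leq\bv_iu_i$ with all $u_i$ open and $\ep>0$, there are indices $i_1,\dots,i_k$, not necessarily distinct, with
$$p\leq\ep1+u_{i_1}+\dots+u_{i_k}.$$
For open $u,v$ we write $u\ll v$ if $u\leq p\leq v$ for some compact closed $p$. The space is \emph{locally compact regular} if
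$$v=\bv\{u\mid u\ll v\}\quad\text{for every open}\ v.$$
\end{defn}

For subsets of a topological space these are the usual notions, and a $T_0$-space is locally compact regular precisely when it is locally compact Hausdorff.

A C*-subalgebra $A\subseteq M$ is \emph{replete} if $AH$ is dense in $H$ and every irreducible representation of $A$ is equivalent to a subrepresentation of $H$. The second condition says that all pure states of $A$ extend to normal states of $M$, so repleteness does not depend on $H$. The multiplier algebra of such $A$ is $\CM(A)=\{b\in M\mid bA+Ab\subseteq A\}$. Density of $AH$ gives
\begin{equation} \label{ranges}
[b]=\bv\{[bx]\mid x\in\Mat_n(A)\}\quad\text{for}\ b\in\Mat_n(M).
\end{equation}
Hence $\CO(B)=\CO(A)$ for every C*-algebra $B$ with $A\subseteq B\subseteq\CM(A)$.

\begin{thm} \label{Gelfand}
The assignment $A\mapsto\CO(A)$ is a bijection from the replete C*-subalgebras of $M$ to the locally compact regular quantum topologies on $M$. Moreover, $C(\CO(A))=\CM(A)$; the topology $\CO(A)$ is separated if, and only if, $A$ is ultraweakly dense; and $1\in\Prj_1(M)$ is compact if, and only if, $1\in A$.
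\end{thm}

\begin{proof}
In Steps 1--3, $\CO$ is a locally compact regular quantum topology and $B=C(\CO)$.

{\bf Step 1.} Let $\Delta$ consist of the pairs of orthogonal closed projections of which at least one is compact. We show that $E=R_\Delta$ is an equivalence relation. Clearly it contains the identities and is closed under adjoints. For an open $v$ and a representation $\pi$ put
$$U(v)=\{u\mid u\ll u'\ll v\ \text{for some open}\ u'\}\quad\text{and}\quad v^\pi=\bv_{u\in U(v)}\pi(u).$$
Two applications of the hypothesis give $\bv U(v)=v$. We claim that
\begin{align}
&\pi(p)\leq v^\pi\leq\pi(v)&&\text{for every compact closed}\ p\leq v,\label{between}\\
&T\ \text{maps}\ v^\pi\ \text{into}\ v^\si&&\text{for every}\ T\in E(\pi,\si).\label{invariant}
\end{align}
For \eqref{between}, let $\xi$ be orthogonal to $v^\pi$. Compactness, applied to the cover $U(v)$, gives $\ip{\pi(p)\xi}{\xi}\leq\ep\|\xi\|^2$ for all $\ep>0$. This proves the first inequality, and the second is obvious. For \eqref{invariant}, let
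$$u\leq p_1\leq u'\leq p_2\leq v$$
with $u'$ open and $p_1,p_2$ compact and closed. As $(p_1,u'^\perp)\in\Delta$, the operator $T$ maps $\pi(u)$ into $\si(u')$, and $\si(u')\leq\si(p_2)\leq v^\si$ by \eqref{between}.

Now let $T\in E(\pi,\rho)$, $T'\in E(\rho,\si)$ and $(p,q)\in\Delta$. If $p$ is compact, then \eqref{between} and \eqref{invariant} with $v=q^\perp$ show that $(p,q)$ annihilates $T'T$. If $q$ is compact, the same argument shows that $(q,p)$ annihilates $T^*T'^*$. Thus $T'T\in E(\pi,\si)$.

{\bf Step 2.} $\CO=\CO(B)$. By Theorem \ref{effective}, $E=\Hom_D$ for a unital C*-subalgebra $D\subseteq M$. An operator that preserves all closed projections is annihilated by every pair in $\Delta$. So $R_\CO\subseteq E$, and Proposition \ref{convergence}\ref{conv:algebra} gives $D\subseteq B$ and $\CO(D)\subseteq\CO(B)\subseteq\CO$.

Conversely, let $v\in\CO_n$ and $e=v^{\piu}$. By \eqref{invariant}, $e$ is invariant under $\piu(D)'$, so $e\in\Mat_n(D)^{**}$. Positive functionals on $\Mat_n(D)$ extend to positive functionals on $\Mat_n(M)$ of the same norm. Therefore $\{\phi\in S(\Mat_n(D))\mid\phi(e)=0\}$ is the image, under restriction, of
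$$\{\psi\in S(\Mat_n(M))\mid\psi(e)=0\}=\{\psi\in S(\Mat_n(M))\mid\psi(u)=0\ \text{for all}\ u\in U(v)\},$$
which is weak*-compact. By Lemma \ref{facts}\ref{facts:open}, $e$ is a join of range projections of elements of $\Mat_n(D)$. The normal $*$-homomorphism $M^{**}\to M$ extending the identity preserves joins and range projections, and it sends $e$ to $\bv U(v)=v$. Thus $v\in\CO(D)$.

{\bf Step 3.} Call an irreducible representation of $B$ \emph{remote} if it is not equivalent to a subrepresentation of $H$, and let
\begin{equation} \label{Czero}
A=\{b\in B\mid\rho(b)=0\ \text{for every remote}\ \rho\}.
\end{equation}
We show that this closed ideal is replete. It then follows from \eqref{ranges} and Step 2 that $\CO(A)=\CO$.

An irreducible representation of $A$ extends to an irreducible representation of $B$ that does not vanish on $A$, and so it occurs in $H$. It remains to show that $AH$ is dense. By Step 2 and the hypothesis on $\CO$, the projection $1$ is the join of those $[b]$, with $b\in B$ positive, that lie below some compact projection $p$. It suffices to prove $b\in A$ for each such $b$.

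Suppose that $\rho(b)\neq0$ with $\rho$ remote. Choose a continuous $f:[0,\infty)\to[0,1]$ with $f(0)=0$ and $f=1$ near $\|\rho(b)\|$. Then $f(b)\leq p$, and $\rho$ has a vector state $\phi$ with $\phi(f(b))=1$. This state is pure; let $L=\{x\in B\mid\phi(x^*x)=0\}$. A unit vector of $H$ annihilated by $L$ would represent $\phi$, by Lemma \ref{facts}\ref{facts:pure}, and $\rho$ would not be remote. So the open projections
$$[(x^*x-\delta)_+]\leq\delta^{-1}x^*x\qquad(x\in L,\ \delta>0)$$
have join $1$. The compactness of $p$ gives
$$f(b)\leq p\leq\tfrac12+\delta_1^{-1}x_1^*x_1+\dots+\delta_k^{-1}x_k^*x_k$$
with all $x_j\in L$. Applying $\phi$ to the outer terms yields $1\leq\frac12$, a contradiction.

\medskip
In Steps 4--6, $A$ is any replete C*-subalgebra.

{\bf Step 4.} $\CO(A)$ is a locally compact regular quantum topology. Let $\vartheta:A^{**}\to M$ be the normal extension of the inclusion, applied entrywise to matrices. It is unital, and by Lemma \ref{facts}\ref{facts:open} it maps the open projections of $\Mat_n(A)^{**}$ onto $\CO(A)_n$. Let $V_n$ be the real span of $\Mat_n(A)^{\rm m}$. Every irreducible representation of $\Mat_n(A)$ occurs in $H^n$, so Lemma \ref{facts}\ref{facts:atomic} shows that
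\begin{equation} \label{isometry}
\vartheta\ \text{is isometric on}\ V_n\ \text{and reflects its order}.
\end{equation}
The second assertion follows from the first because $1\in V_n$, and a self-adjoint $x$ is positive precisely when $\big\|\,\|x\|-x\,\big\|\leq\|x\|$.

Axiom \ref{g} holds since $AH$ is dense, $\al\cdot(-)$ preserves joins, and $\al\cdot[a]=[\al aa^*\al^*]$. For \ref{h}, let a projection $w$ be the norm limit of a sequence $\vartheta(d_k)$, where $d_k\in\Mat_n(A)^{\rm m}$ are $n$-corners of open projections over $A^{**}$. By \eqref{isometry} the $d_k$ converge in norm to a positive element $d$, which is lower semicontinuous on $S(\Mat_n(A))$. The set
$$\{\phi\mid\phi([d])=0\}=\{\phi\mid\phi(d)\leq0\}$$
is thus weak*-closed. So $[d]$ is open, and $w=[\vartheta(d)]=\vartheta([d])$ belongs to $\CO(A)$.

Every member of $\CO(A)_n$ is a join of projections $[h]$ with $h\in\Mat_n(A)$ positive, and $[h]$ is the join of the open projections $[(h-\delta)_+]$ for $\delta>0$. The spectral projection $p=\chi_{[\delta,\infty)}(h)$ lies between $[(h-\delta)_+]$ and $[h]$. It is closed, since $p^\perp=[(\delta-h)_+]$ is open by \eqref{ranges}. It remains to show that $p$ is compact.

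The corresponding spectral projection $\hat p\in\Mat_n(A)^{**}$ is the infimum of a decreasing sequence in $\Mat_n(A)$. Hence it lies in $V_n$ and is upper semicontinuous. Let $p\leq\bv_i\vartheta(e_i)$ with $e_i$ open in $\Mat_n(A)^{**}$. As $\bv_ie_i$ is open, \eqref{isometry} gives $\hat p\leq\bv_ie_i$. For $\ep>0$ the sets
$$\{\phi\in S(\Mat_n(A))\mid\phi(\hat p)<\ep+\phi(e_{i_1}+\dots+e_{i_k})\}$$
are weak*-open and form a directed family. They cover $S(\Mat_n(A))$: either $\phi(e_i)>0$ for some $i$, and this index may be repeated, or $\phi(\hat p)\leq\phi(\bv_ie_i)=0$. So one of them is the whole of $S(\Mat_n(A))$. Then $\hat p\leq\ep1+e_{i_1}+\dots+e_{i_k}$, and we apply $\vartheta$.

{\bf Step 5.} $C(\CO(A))=\CM(A)$, and $\CO(A)$ determines $A$. Every projection over $\CM(A)$ is open by \eqref{ranges}, so multipliers are continuous. Conversely, suppose that $\gamma(b)=\vartheta(e)$ and $\gamma(b)^\perp=\vartheta(e')$ with $e,e'$ open in $\Mat_2(A)^{**}$. By \eqref{isometry} we have $e+e'=1$. Lemma \ref{facts}\ref{facts:clopen} gives $\gamma(b)\in\Mat_2(\CM(A))$, and so $b\in\CM(A)$ by Lemma \ref{rules}\ref{rules:graph}.

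An irreducible representation of $\CM(A)$ that vanishes on $A$ is remote, as $AH$ is dense. One that does not vanish on $A$ is the unique extension of an irreducible representation of $A$, and therefore occurs in $H$. So the remote representations are exactly the irreducible representations of $\CM(A)/A$, and \eqref{Czero} recovers $A$ from $\CO(A)$. Together with Steps 3 and 4 this establishes the bijection.

{\bf Step 6.} The entries of the projections in $\CO(A)$ lie in $A''$, and they generate $A''$ because the graphs $\gamma(a)$ with $a\in A$ are open. This proves the assertion on separatedness. If $1\in A$, then $1$ is compact by Step 4, with $h=1$ and $\delta=\frac12$. If $1$ is compact, its cover by the projections $[(h-\delta)_+]\leq\delta^{-1}h$, with $h\in A$ positive, produces an element $a\in A$ with $a\geq\frac12$. Hence $1\in A$.
\end{proof}

For a C*-algebra $A$ let $z_A\in A^{**}$ be the join of the minimal projections. It is central, and $A$ embeds in $z_AA^{**}$. The \emph{spectrum} of $A$ is $(z_AA^{**},\CO(A))$. Its open projections of size $n$ are the $q$-open projections of $\Mat_n(A)$ in the sense of \cite{Ak71,GK}.

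\begin{cor} \label{classification}
The spectra of C*-algebras are, up to isomorphism, exactly the atomic, separated, locally compact regular quantum spaces. The isomorphisms between two C*-algebras correspond bijectively to the isomorphisms between their spectra.
\end{cor}

\begin{proof}
Every $A$ is replete and ultraweakly dense in the atomic algebra $z_AA^{**}$. Conversely, if $A\subseteq M$ is replete and ultraweakly dense, then $\vartheta$ identifies $M$ with $zA^{**}$ for a central projection $z\geq z_A$, and $z=z_A$ when $M$ is atomic. So Theorem \ref{Gelfand} gives the first assertion. It also shows that a $*$-isomorphism $z_AA^{**}\to z_BB^{**}$ carries $\CO(A)$ onto $\CO(B)$ precisely when it carries $A$ onto $B$. Finally, every isomorphism $A\to B$ extends uniquely to the atomic parts of the biduals.
\end{proof}

\begin{rem} \label{Hausdorff}
In a spectrum, any two orthogonal minimal projections lie below orthogonal open projections \cite{Ak69}. We do not know whether an atomic quantum space with this Hausdorff property, in which all closed projections are compact, must be locally compact regular. The classical argument uses finite intersections of neighbourhoods, and non-commuting open projections need not have an open meet.
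\end{rem}

\begin{exmp} \label{examples}
\begin{enumerate}[label=(\arabic*)]
\item Let $M=\ell^\infty(S)$. By Smirnov's theorem \cite{Smirnov,NW}, the unital C*-subalgebras $A$ correspond to the (not necessarily separated) proximities on $S$, two subsets being far when a function in $A$ is $1$ on the first and $0$ on the second. So, by Theorem \ref{Smirnov}, restriction to size $1$ is a bijection from the quantum proximities on $M$ to the proximities on $S$. Likewise, by Theorem \ref{Gelfand}, it is a bijection from the separated locally compact regular quantum topologies to the locally compact Hausdorff topologies on $S$.
\item Let $M=B(H)$ with all projections open. This discrete space is the spectrum of the algebra $K(H)$ of compact operators, and every bounded operator is continuous. In the quantum proximity of $K(H)+\bbC1$, two closed subspaces of $H$ are far precisely when they are orthogonal and one of them is finite-dimensional.
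\item Let $p,q$ be non-commuting projections in $M=\Mat_2(\bbC)$. The set $\{0,p,p^\perp,q,q^\perp,1\}$ is closed under joins, meets, complements and norm limits, it generates $M$, and its members are compact. So it satisfies all our axioms as far as they involve size $1$ only. Yet it is not of the form $\CO(A)_1$: the algebra $A$ would have to be $M$, and then every projection would be open. The characterization therefore needs the copresheaves of higher type that the quantaloid provides.
\end{enumerate}
\end{exmp}

\end{document}
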